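\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newcommand{\Corr}{\operatorname{Corr}}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cY}{\mathcal Y}
\title{Generalised correlation functions and acyclonesto-correlatrons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The associahedron, the cosmohedron and the correlatron have been proposed as the geometries behind the amplitudes, wavefunction coefficients and equal-time correlators of \(\operatorname{tr}(\phi^3)\) theory. Forcey, Glew and Kim extended the cosmohedron to acyclonestohedra, with a sketch of proof, and asked whether the correlatron extends as well. We prove that it does. Every acyclonestohedron, and more generally every simple polytope whose faces are labelled by laminar families, has a correlatron with the corresponding cosmohedron as a facet. We determine exactly which cut parameters realise it. With explicit parameters, every acyclonesto-correlatron is a linear section of the correlatron of a nestohedron; on the cosmohedron facet, this proves the section conjecture of Forcey, Glew and Kim.

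We also show that the correlator and the wavefunction, summed over all diagrams, are late-time limits of inverse Laplace transforms of the canonical functions of the correlatron and the cosmohedron. These formulae involve neither a resolution of the non-simple vertices nor a rule for discarding terms.
\end{abstract}

\tableofcontents

\section{Introduction and Summary}
A field theory on a spacetime with a late-time boundary has three closely related sets of quantities: amplitudes, wavefunction coefficients, and the correlators that the Born rule builds from the wavefunction. For tree-level \(\operatorname{tr}(\phi^3)\) theory, each has been given a polytope. These are the associahedron \cite{ABHY}, the cosmohedron \cite{AFV} and the correlatron \cite{AFV,FV}. The correlatron lives one dimension higher and has the other two as opposite facets, so it contains the most information.

Glew and {\L}ukowski \cite{GL} defined cosmohedra for graph associahedra. Forcey, Glew and Kim \cite{FGK} defined them for the acyclonestohedra of \cite{MPP}, which include all nestohedra \cite{Postnikov} and Galashin's poset associahedra \cite{Galashin}. They proposed an ABHY-like realisation, sketched a proof for posets, and conjectured that poset cosmohedra are sections of graph cosmohedra. They also asked whether the correlatron extends to acyclonestohedra, and whether the poset associahedra of \cite{DFRS} have cosmohedra. Since then, the face structure of the Stasheff cosmohedron has been proved in \cite{AAFV}, which also gives a formula for the \(f\)-vector of the correlatron, and refinements of nested set fans that generalise the cosmohedral fan have been studied in \cite{FL}. For the correlatron, Figueiredo and Vaz\~ao \cite{FV} give inequalities at tree level and at one loop, for sufficiently small cuts. We know of no earlier proof that these have the proposed faces.

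A second problem is how to recover the functions from the geometry. The rule of \cite{FV} resolves the non-simple vertices, replaces facet variables by nonlinear expressions, and keeps only the terms with simple poles and the right units. Its authors ask for a better understanding of this rule. The recent letter \cite{AFGV} likewise observes that the canonical form of the cosmohedron does not directly give the wavefunction, and asks for a tropical integral for the sum over graphs. Such integrals are known for a fixed graph \cite{AFGV,HLSZ}, and the summed wavefunction is the Laplace transform of the larger universe fan \cite{FL}.

In this article, we prove three results.
\begin{itemize}
\item Every simple polytope whose faces are laminar families has a correlatron. Theorem~\ref{thm:main} gives necessary and sufficient conditions on the cut parameters. This answers both questions of \cite{FGK} and proves the tree-level construction of \cite{FV}.
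\item With explicit parameters, every acyclonesto-correlatron is a section of the correlatron of a nestohedron, meeting exactly the acyclic faces (theorem~\ref{thm:section}). The existence of acyclonesto-cosmohedra and the section conjecture follow on one facet.
\item The correlator and the wavefunction of any acyclonestohedron are obtained from the canonical functions of its correlatron and cosmohedron by one contour integral and one limit (theorem~\ref{thm:form}).
\end{itemize}
The geometric idea is to view the correlatron as the region above the graph of a convex function on the acyclonestohedron, and to read off its faces from the supermodularity of the cut parameters.

Section~\ref{sec:model} isolates the structure that a polytope needs in order to model correlators. Section~\ref{sec:acyclo} gives a quantitative realisation of acyclonestohedra. We construct the correlatrons in section~\ref{sec:corr} and treat their canonical forms in section~\ref{sec:form}.

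\section{Polytopes that model correlators}\label{sec:model}
\subsection{Cuts and Russian dolls}
Up to an overall factor of two and the external propagators, the tree-level correlator of \(\operatorname{tr}(\phi^3)\) theory is \cite{FV}
\begin{equation}\label{eq:born}
\sum_C\ \prod_{e\in C}\frac1{k_e}\ \prod_{R}\Psi_R .
\end{equation}
Here \(C\) runs over the sets of non-crossing chords of the momentum polygon, \(k_e\) is the length of the chord \(e\), and \(R\) runs over the subpolygons that \(C\) cuts out. Each wavefunction coefficient \(\Psi_R\) is a sum over maximal Russian dolls of subpolygons of \(R\), with one inverse perimeter for each subpolygon. This description uses only the dual tree of a set of chords, and the fact that removing a chord contracts an edge of that tree.

\subsection{Regions and trees}
Fix a set \(S\) with \(n\) elements. By a \emph{laminar family} we mean a family \(\sigma\) of nonempty proper subsets of \(S\), pairwise nested or disjoint, such that no member of \(\sigma\cup\{S\}\) is a union of smaller members.

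Each \(B\in\sigma\cup\{S\}\) defines a \emph{region} \(R=(B;N_1,\dots,N_k)\) of \(\sigma\), where the \emph{children} \(N_j\) are the maximal members of \(\sigma\) properly contained in \(B\). The sets \(\bar R=B\setminus\bigcup_jN_j\) are nonempty and partition \(S\). The Hasse diagram of \(\sigma\cup\{S\}\) is a tree \(G_\sigma\). We identify its vertices with the regions and its edges with the members of \(\sigma\), the edge \(e\) joining the region of \(e\) to that of its parent. Then \(G_{\sigma\setminus e}\) is \(G_\sigma\) with the edge \(e\) contracted. Two edges are \emph{adjacent} if they share a vertex.

\begin{defn}
A \emph{laminar polytope} is a simple polytope \(K\) of dimension \(d\ge1\) whose facets are labelled by distinct subsets of \(S\), such that any facets with a common point form a laminar family. These families, including \(\varnothing\), are the \emph{nestings} of \(K\), and \(\Delta\) denotes the set of nestings. We present \(K\) in its affine span by one inequality \(X_e\ge0\) for each facet \(e\).
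\end{defn}

Unlike \cite{FGK}, we leave the improper nest \(S\) out of the nestings. For the Stasheff associahedron, the regions are the subpolygons.

\section{Acyclonestohedra and their realisation}\label{sec:acyclo}
\subsection{Oriented building sets}
A \emph{building set} \(\cB\) on \(S\) is a family of nonempty subsets, called blocks, that contains the singletons and the union of any two intersecting blocks \cite{Postnikov}. We take \(\cB\) to be connected, that is, \(S\in\cB\). A \emph{nesting of \(\cB\)} is a family of proper blocks, pairwise nested or disjoint, such that no union of two or more pairwise disjoint members is a block. It follows that
\begin{equation}\label{eq:star}
\text{a block inside a union of disjoint members of a nesting lies in one of them,}
\end{equation}
since the union of the members that it meets is a block.

Let \((a_i)_{i\in S}\) be vectors spanning a real vector space \(V^*\) of dimension at least two. A \emph{dependency} is a vector \(\theta\in\R^S\) with \(\sum\theta_ia_i=0\), and a \emph{circuit} is a nonzero dependency of minimal support. Every dependency is a sum of circuits whose signs conform to its own.

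\begin{defn}[\cite{MPP}]
The data \((S,\cB,a)\) form a \emph{realised oriented building set} if the support of every circuit is a block. We assume that it is acyclic: every circuit has entries of both signs. A nesting of \(\cB\) is \emph{acyclic} if, for each region \(R=(B;N_1,\dots,N_k)\), every circuit supported in \(B\) that meets \(\bar R\) has entries of both signs on \(\bar R\).
\end{defn}

By conformal decomposition, the last condition then holds for all dependencies. For a connected poset, \(S\) is the set of edges of the Hasse diagram, the blocks are the connected sets of edges, and the circuits are the cycles, with entries \(\pm1\).

\subsection{ABHY-like realisation with explicit parameters}
Let \(r\) be the largest ratio \(|\theta_i/\theta_j|\) of nonzero entries of a circuit, with \(r=1\) if there are no circuits. Choose \(\Gamma\ge4rn^2\) and set
\begin{equation}\label{eq:c}
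c_B=\begin{cases}\Gamma^{|B|}&|B|\ge2,\\0&|B|=1,\end{cases}\qquad
z(A)=\sum_{B\in\cB,\,B\subseteq A}c_B,\qquad X_B(x)=x(B)-z(B),
\end{equation}
where \(x\in\R^S\) and \(x(A)=\sum_{i\in A}x_i\). Note that \(z(A)\le(\Gamma+1)^{|A|}<3\Gamma^{|A|}\). Define
\begin{gather*}
\hat K=\{x\in\R^S\mid X_S=0,\ X_B\ge0\text{ for }B\in\cB\},\\
L=\{(a_i(v))_{i\in S}\mid v\in V\},\qquad K=\hat K\cap L .
\end{gather*}
These are the nestohedron \(\hat K\) and the acyclonestohedron \(K\). Write \(a_B=\sum_{i\in B}a_i\) and \(V_B=\operatorname{span}\{a_i\mid i\in B\}\).

That \(K\) realises the acyclic nestings for such geometrically growing parameters is the theorem of \cite{MPP}. We need the quantitative statement (a) below, so we include a proof.

\begin{lemma}\label{lem:acyclo}
\begin{enumerate}
\item[(a)] Let \(x\in\hat K\), and let \(\sigma\) be a set of proper blocks with \(X_B(x)<n^2\) for all \(B\in\sigma\). Then \(\sigma\) is a nesting of \(\cB\). If \(x\in L\), then \(\sigma\) is acyclic.
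\item[(b)] Every acyclic nesting equals \(\{B\ne S\mid X_B(x)=0\}\) for some \(x\in K\).
\item[(c)] For each region \((B;N_1,\dots,N_k)\) of an acyclic nesting, \(a_B\ne0\) and the sum \(\R a_B+V_{N_1}+\dots+V_{N_k}\) is direct.
\end{enumerate}
Consequently \(K\) is a laminar polytope of dimension \(\dim V-1\), whose nestings are the acyclic nestings of \(\cB\).
\end{lemma}

\begin{proof}
(a) On \(\hat K\) we have \(x\ge0\), and \(x(A)\ge z(A)\) for every \(A\subseteq S\), because the maximal blocks in \(A\) partition \(A\). If \(B\) and \(B'\) intersect and are not nested, then
\[X_B+X_{B'}\ge z(B\cup B')+z(B\cap B')-z(B)-z(B')\ge c_{B\cup B'}\ge\Gamma^2 .\]
If the union of two or more disjoint blocks \(B_j\) is a block, then similarly \(\sum_jX_{B_j}\ge\Gamma^2\). Since \(\Gamma^2>n^3\), neither situation occurs in \(\sigma\).

Now let \(x\in L\), and suppose that a circuit \(\theta\) with support \(D\subseteq B\) meets \(\bar R\) and is nonnegative there. As \(\theta\) has a negative entry, \(D\) meets some children, say \(N_1,\dots,N_m\). The set \(B'=D\cup N_1\cup\dots\cup N_m\) is a block, of size \(b\ge2\) say, and \(|N_j|<b\) for \(j\le m\). Hence
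\[y:=\textstyle\sum_{j\le m}x(N_j)<n(3\Gamma^{b-1}+n^2)\le4n\Gamma^{b-1}.\]
From \(\theta\cdot x=0\) we get \(x(D\cap\bar R)\le ry\). Thus \(x(B')\le(r+1)y<8rn\Gamma^{b-1}\le\Gamma^b\), which contradicts \(x(B')\ge c_{B'}\).

(b) We use the following theorem \cite[Thm.~22.6]{Rockafellar}. A product of nonempty real intervals meets a linear subspace unless some vector of minimal support in the orthogonal complement has positive inner product with every point of the product.

Let \(\sigma\) be acyclic. For each \(B\in\sigma\cup\{S\}\), from the smallest upwards, we construct \(x\in\R^B_{\ge0}\) orthogonal to the circuits supported in \(B\), such that \(X_{B'}\ge0\) for all blocks \(B'\subseteq B\), with equality exactly when \(B'\in\sigma\cup\{S\}\). For a singleton, take \(x=0\).

Otherwise let \(b=|B|\), let \(R\) be the region of \(B\), and put \(\ell=3\Gamma^{b-1}\). The vector \(x\) is already defined on the union \(U\) of the children. By \eqref{eq:star}, it satisfies the requirements for all circuits and blocks inside \(U\). Keep it fixed on \(U\), and ask for \(\ell\le x_i\le rn\ell\) on \(\bar R\). Any circuit \(\theta\) in \(B\) that meets \(\bar R\) has a negative entry there. Giving that coordinate the value \(rn\ell\), and the others in \(\bar R\) the value \(\ell\), makes \(\theta\cdot x\le0\), because each child has \(x(N_j)<\ell\). The theorem therefore provides an extension to \(B\), and it has \(x(B)\le rn^2\ell<z(B)\).

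The same theorem gives a vector orthogonal to the circuits in \(B\) that is zero on \(U\) and positive on \(\bar R\). Add a positive multiple of it to reach \(x(B)=z(B)\). Every block \(B'\subsetneq B\) meeting \(\bar R\) has \(x(B')\ge\ell>z(B')\), as required.

(c) A relation \(ta_B+\sum w_j=0\), with \(w_j\in V_{N_j}\), gives a dependency supported in \(B\) and equal to \(t\) on \(\bar R\). Acyclicity forces \(t=0\). The dependency is then a sum of circuits, each inside one child by \eqref{eq:star}, so every \(w_j=0\).

By (c) and induction, the \(a_B\) with \(B\in\sigma\cup\{S\}\) are linearly independent for acyclic \(\sigma\). Together with (a) and (b), this gives the last assertion.
\end{proof}

Taking the \(a_i\) independent shows that \(\hat K\) is a laminar polytope whose nestings are all the nestings of \(\cB\).

\section{Acyclonesto-correlatrons}\label{sec:corr}
\subsection{Definition of acyclonesto-correlatrons}
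Let \(K\) be a laminar polytope. A \emph{tube} of \(\sigma\in\Delta\) is a nonempty connected set of edges \(N\subseteq\sigma\) of \(G_\sigma\). Contracting it produces a region \(R(N)\) of \(\sigma\setminus N\). Two tubes are \emph{compatible} if they are nested or have no common vertex.

\begin{defn}
A \emph{cut nested nesting} is a triple \(F=(\sigma,\cN,C)\), where \(\sigma\in\Delta\), \(\cN\) is a set of pairwise compatible tubes of \(\sigma\), and \(C\subseteq\sigma\) is a set of \emph{cut} edges lying in no tube of \(\cN\). Its \emph{doll} \(\cD(F)\) consists of the regions of \(\sigma\) and the regions \(R(N)\) for \(N\in\cN\).

A \emph{label} is either a pair \((\cD(F),C)\) or a pair \((\varnothing,C)\) with \(C\in\Delta\). Labels are ordered by inclusion in both entries. A \emph{correlatron} of \(K\) is a polyhedron whose poset of nonempty faces is the poset of labels with the order reversed. When \(K\) is an acyclonestohedron, we call it an \emph{acyclonesto-correlatron}.
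\end{defn}

For the Stasheff associahedron, this is the definition of \cite{FV} with the associahedron facet at infinity.

\subsubsection{Face combinatorics and factorisation}
Let \(\cY(F)\) be the set of nestings all of whose regions belong to \(\cD(F)\). Then
\begin{equation}\label{eq:Y}
\cY(F)=\Bigl\{\sigma\setminus\textstyle\bigcup\mathcal A\ \Big|\ \mathcal A\subseteq\cN\Bigr\}.
\end{equation}
Indeed, a nesting \(\rho\in\cY(F)\) is contained in \(\sigma\). Its regions are the \(R(N)\), for the connected components \(N\) of \(\sigma\setminus\rho\), together with the untouched regions of \(\sigma\), and \(R(N)\) determines \(N\). Every region in \(\cD(F)\) occurs in some member of \(\cY(F)\). So inclusion of dolls is equivalent to inclusion of the sets \(\cY(F)\), and \(F\) is determined by its label.

The maximal labels are those in which \(\sigma\) is a vertex of \(K\) and \(\cN\) is a maximal compatible family of tubes inside \(\sigma\setminus C\). To see that \(\sigma\) must be a vertex, note that a new edge splitting a region can be added to all tubes through that region, and as a tube by itself; this enlarges the doll.

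The labels with \(\varnothing\in\cY(F)\) have \(C=\varnothing\), and \(\sigma\in\cN\) unless \(\sigma=\varnothing\). They are the nested nestings of \cite{FGK}. The orders agree too. Discarding a nest or collapsing a minimal nest shrinks the doll. Conversely, any smaller doll is reached by discarding the nests whose regions it lacks and then collapsing those whose regions are minimal in it. Hence the facet labelled by the single region of \(\varnothing\) is the cosmohedron of \(K\).

More generally, if \(\rho\in\cY(F)\), each tube of \(F\) either lies inside a region of \(\rho\) or descends to a tube of \(G_\rho\). Compatible tubes and cuts on \(G_\rho\) are the design tubings of its line graph, which label the faces of a graph cubeahedron \cite{DHV}. For an acyclonestohedron, the face \(\rho\) is combinatorially the product of the acyclonestohedra of the minors attached to its regions \cite{MPP}. The facet of the correlatron labelled by the regions of \(\rho\) is therefore combinatorially the product of this cubeahedron with the cosmohedra of those minors, as proposed for polygons in \cite{FV}.

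\subsection{ABHY-like realisation of acyclonesto-correlatrons}
We use the direct generalisation of the inequalities of \cite{FV}. Introduce a further coordinate \(H\) and a real cut parameter \(\epsilon_\sigma\) for each \(\sigma\in\Delta\), and put
\begin{gather}
Y_\sigma=H+\sum_{e\in\sigma}X_e-\epsilon_\sigma,\\
\Corr(K,\epsilon)=\{(v,H)\mid X_e\ge0\text{ for all facets }e,\ \ Y_\sigma\ge0\text{ for all }\sigma\in\Delta\}.
\end{gather}
This is the region above the graph of the convex function \(\max_\sigma(\epsilon_\sigma-\sum_{e\in\sigma}X_e)\) on \(K\). Adding the inequality \(H\le M\), with \(M>\max\epsilon_\sigma\), turns it into a polytope with \(K\) as one further facet.

To the label \((\cD,C)\) we \emph{attach} the inequalities \(X_e\ge0\) for \(e\in C\), and \(Y_\rho\ge0\) for those \(\rho\) whose regions all lie in \(\cD\). We say that \(\epsilon\) \emph{realises the correlatron} if the sets of inequalities that are tight at points of \(\Corr(K,\epsilon)\) are exactly the sets attached to labels. By the discussion of \eqref{eq:Y}, \(\Corr(K,\epsilon)\) is then a correlatron of \(K\).

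For a vertex \(\tau\) of \(K\), define the \emph{corner cell}
\[
Q_\tau=\Bigl\{v\ \Big|\ X_e\ge0\ \ (e\in\tau),\quad\sum_{e\in A}X_e\le\epsilon_\tau-\epsilon_{\tau\setminus A}\ \ (A\subseteq\tau)\Bigr\}.
\]
For distinct \(e,f\in\sigma\), write
\[D_{ef}(\sigma)=\epsilon_\sigma-\epsilon_{\sigma\setminus e}-\epsilon_{\sigma\setminus f}+\epsilon_{\sigma\setminus\{e,f\}}.\]

\begin{theorem}\label{thm:main}
Let \(K\) be a laminar polytope. The parameters \(\epsilon\) realise the correlatron if and only if the following conditions hold.
\begin{enumerate}
\item[(C1)] For all \(\sigma\in\Delta\), we have \(D_{ef}(\sigma)>0\) when \(e,f\) are adjacent in \(G_\sigma\), and \(D_{ef}(\sigma)=0\) when they are not.
\item[(C2)] \(\epsilon_{\{e\}}>\epsilon_\varnothing\) for every facet \(e\).
\item[(C3)] \(Q_\tau\cap Q_{\tau'}=\varnothing\) whenever \(\tau,\tau'\) are the ends of an edge of \(K\).
\end{enumerate}
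Such parameters always exist. One may take, for all sufficiently small \(\eta>0\),
\begin{equation}\label{eq:eps}
\epsilon_\sigma=\eta\sum_{R\text{ region of }\sigma}(n-|\bar R|)^2 .
\end{equation}
\end{theorem}

For polygons, (C1) and (C2) are local forms of the conditions in \cite{FV}, and the choice \eqref{eq:eps} comes from \cite{AFV,FV}. Condition (C3) is the exact form of their requirement that the cuts be small. We prepare the proof with three lemmas.

\begin{lemma}\label{lem:local}
Assume (C1) and (C2). At a point of \(\Corr(K,\epsilon)\), let \(C=\{e\mid X_e=0\}\) and \(\cY=\{\rho\mid Y_\rho=0\}\). If \(C\cup\bigcup\cY\) is a nesting, then the tight inequalities are those attached to a label.
\end{lemma}

\begin{proof}
We first draw consequences from (C1). Let \(A,A'\subseteq\sigma\in\Delta\), and enumerate \(A\setminus A'=\{e_1,e_2,\dots\}\) and \(A'\setminus A=\{f_1,f_2,\dots\}\). Telescoping gives
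\begin{equation}\label{eq:telescope}
Y_{\sigma\setminus A}+Y_{\sigma\setminus A'}-Y_{\sigma\setminus(A\cap A')}-Y_{\sigma\setminus(A\cup A')}=\sum_{i,j}D_{e_if_j}(\sigma_{ij})\ge0,
\end{equation}
where \(\sigma_{ij}\) is \(\sigma\) with \(A\cap A'\), \(e_1,\dots,e_{i-1}\) and \(f_1,\dots,f_{j-1}\) removed. If \(A\) and \(A'\) have no common vertex, every term vanishes. If they are incompatible tubes, then \(A\cup A'\) is connected and both differences are nonempty. We may then choose \(e_1\) and \(f_1\) to be adjacent after contracting \(A\cap A'\), so the sum is positive. Finally, (C1) and (C2) give
\begin{equation}\label{eq:monotone}
\epsilon_\sigma-\epsilon_{\sigma\setminus e}\ge\epsilon_{\{e\}}-\epsilon_\varnothing>0\qquad(e\in\sigma).
\end{equation}

If \(\cY\) is empty, the label is \((\varnothing,C)\). Otherwise, \eqref{eq:telescope} and the nonnegativity of the \(Y_\rho\) show that \(\cY\) is closed under unions. Let \(\sigma\) be its largest member. Every \(\rho\in\cY\) contains \(C\), since \(e\in C\setminus\rho\) would give \(Y_{\rho\cup e}<0\) by \eqref{eq:monotone}.

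Let \(\cN\) be the set of tubes \(N\) of \(\sigma\) with \(Y_{\sigma\setminus N}=0\). They avoid \(C\), and they are pairwise compatible by the strict case of \eqref{eq:telescope}. The equality case, with \(Y_\sigma=0\), shows that \(Y_{\sigma\setminus A}\) is the sum of the \(Y_{\sigma\setminus N}\) over the components \(N\) of \(A\). Thus \(\sigma\setminus A\in\cY\) exactly when all these components lie in \(\cN\). By \eqref{eq:Y}, \(\cY=\cY(\sigma,\cN,C)\).
\end{proof}

Let \(g_e\) be the linear part of \(X_e\). The \(g_e\) generate the simplicial normal fan of \(K\), so every linear functional of \((v,H)\) has a unique expression
\begin{equation}\label{eq:xi}
\xi=\sum_{e\in\sigma}x_eg_e+sH,\qquad\sigma\in\Delta,\quad x_e>0 .
\end{equation}
If \(s=0\), its \emph{type} is the label \((\varnothing,\sigma)\). If \(s>0\), its type is the label of \((\sigma,\cN,C)\), where \(C=\{e\mid x_e>s\}\) and \(\cN\) consists of the components of the sets \(\{e\in\sigma\mid x_e\le t\}\) for \(0<t<s\).

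\begin{lemma}\label{lem:type}
A combination, with all coefficients positive, of the linear parts of the inequalities attached to a label has that label as its type.
\end{lemma}

\begin{proof}
This is clear for an empty doll. For \(F=(\sigma,\cN,C)\), let \(\alpha_\rho>0\) be the coefficient of \(Y_\rho\). Then \(s=\sum\alpha_\rho\), and \(x_e>0\) for all \(e\in\sigma\), since \(\sigma\in\cY(F)\). Cut edges have \(x_e>s\), and uncut edges outside all tubes have \(x_e=s\).

For any other edge, let \(N(e)\) be the smallest tube of \(\cN\) containing it. By \eqref{eq:Y},
\[s-x_e=\sum_{\rho\cap N(e)=\varnothing}\alpha_\rho>0 .\]
So \(x_e\) depends only on \(N(e)\). It increases strictly with \(N(e)\), as the term \(\rho=\sigma\setminus N(e)\) shows. Every tube of \(\cN\) is some \(N(e)\), because a connected set of edges is not a union of smaller compatible tubes. Hence, for \(t<s\), the set \(\{x_e\le t\}\) is a union of tubes of \(\cN\), and \(N(e)\) is one of its components when \(t=x_e\).
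\end{proof}

\begin{lemma}\label{lem:small}
Assume (C1) and (C2). Suppose that, for some \(\mu>0\), we have \(\epsilon_\sigma-\epsilon_{\sigma\setminus e}<\mu\) for all \(e\in\sigma\in\Delta\), and that \(\{e\mid X_e(v)<\mu\}\in\Delta\) for all \(v\in K\). Then \(\epsilon\) realises the correlatron.
\end{lemma}

\begin{proof}
If \(Y_\rho=0\) and \(e\in\rho\), then \(Y_{\rho\setminus e}\ge0\) reads
\begin{equation}\label{eq:near}
X_e\le\epsilon_\rho-\epsilon_{\rho\setminus e}<\mu .
\end{equation}
So lemma~\ref{lem:local} applies at every point, and every tight set is attached to a label.

Conversely, given a label, let \(\xi\) be the sum of the linear parts of its inequalities. It is bounded below on \(\Corr(K,\epsilon)\), and it lies in the relative interior of the normal cone of the face where it is minimal. It is therefore a combination, with all coefficients positive, of the linear parts of the inequalities tight on that face. These are attached to some label, which by lemma~\ref{lem:type} is the given one.
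\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
\emph{Necessity.} We have \(D_{ef}(\sigma)=Y_{\sigma\setminus e}+Y_{\sigma\setminus f}-Y_\sigma-Y_{\sigma\setminus\{e,f\}}\). If \(e,f\) are not adjacent, all four terms vanish on the face \((\sigma,\{\{e\},\{f\}\},\varnothing)\). If they are adjacent, then in the relative interior of the face \((\sigma,\{\{e\},\{e,f\}\},\varnothing)\) only \(Y_{\sigma\setminus f}\) is nonzero. This gives (C1). In the relative interior of the face \((\{e\},\{\{e\}\},\varnothing)\), we have \(\epsilon_{\{e\}}-\epsilon_\varnothing=X_e>0\), which is (C2).

For a vertex \(\tau\), the only inequalities that become tight on the facet \(Y_\tau=0\) are those of \(X_e\) with \(e\in\tau\) and of \(Y_\rho\) with \(\rho\subseteq\tau\). They therefore cut out this facet, and its projection along \(H\) is \(Q_\tau\). Two such facets are disjoint, as no label is attached to both. Since both lie in the graph of one function, their projections are disjoint. This gives (C3).

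\emph{Small parameters.} If a set of facets is not a nesting, the maximum of the corresponding \(X_e\) has a positive minimum on \(K\). So some \(\mu>0\) satisfies the last hypothesis of lemma~\ref{lem:small}. Hence, whenever \(\epsilon\) satisfies (C1) and (C2), \(\eta\epsilon\) realises the correlatron for all small \(\eta>0\).

\emph{Existence.} Take \eqref{eq:eps} with \(\eta=1\). Contractions of non-adjacent edges alter different summands, so \(D_{ef}=0\). If \(e,f\) form a path through regions of sizes \(\alpha,\beta,\gamma\), then
\[D_{ef}=(n-\beta)^2+(n-\alpha-\beta-\gamma)^2-(n-\alpha-\beta)^2-(n-\beta-\gamma)^2=2\alpha\gamma>0 .\]
If \(e\) joins regions of sizes \(\alpha\) and \(\beta\), then
\begin{equation}\label{eq:marginal}
\epsilon_\sigma-\epsilon_{\sigma\setminus e}=n^2-2\alpha\beta\in(0,n^2).
\end{equation}
So (C1) and (C2) hold, and the preceding step applies.

\emph{Sufficiency.} Assume (C1)--(C3). For small \(\eta>0\), the normal fan \(\Sigma\) of \(\Corr(K,\eta\epsilon)\) does not depend on \(\eta\), since its cones are generated by the linear parts attached to the labels. Its support is the half-space \(s\ge0\).

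Consider the vertex with label \(F=(\tau,\cN,C)\), and let \(v_\tau\) be the vertex \(\tau\) of \(K\). The equations attached to \(F\) are homogeneous in \(\eta\), \(H\) and the coordinates \((X_e)_{e\in\tau}\). So the vertex has the form
\[p_F(\eta)=(v_\tau,0)+\eta q_F ,\]
and this point satisfies the same equations for every \(\eta\). By homogeneity again, \(p_F(1)\) projects into \(Q_\tau\). The cell \(Q_\tau\) is convex and contains \(v_\tau\) by \eqref{eq:monotone}. Hence \(p_F(\eta)\) projects into \(Q_\tau\) for all \(\eta\in[0,1]\).

Let \(F,F'\) be the ends of a bounded edge, lying over vertices \(\tau,\tau'\) of \(K\). They share \(d\) independent equations. Thus \(p_{F'}(\eta)-p_F(\eta)=l(\eta)w\) for a fixed vector \(w\) and an affine function \(l\) that is positive for small \(\eta>0\). If \(\tau=\tau'\), then \(l(0)=0\), so \(l(1)>0\). Otherwise the shared equations involve only \(H\) and the \(X_e\) with \(e\in\tau\cap\tau'\), so \(|\tau\cap\tau'|=d-1\). Then (C3) shows that \(l\) has no zero in \((0,1]\), and again \(l(1)>0\).

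Define \(h(\xi)=\xi(p_F(1))\) on the cone of \(\Sigma\) labelled by \(F\). This function is continuous, since \(p_F(1)\) satisfies the equation of each ray of that cone. It is strictly concave across every wall, since \(l(1)>0\). Restricting to generic segments shows that \(h\) is concave and that the maximal cones of \(\Sigma\) are its domains of linearity; this is the usual wall-crossing criterion \cite[\S6.1]{CLS}. So the polyhedron cut out by the values of \(h\) on the rays has normal fan \(\Sigma\). Each of our inequalities is alone attached to some label, and so gives a ray. That polyhedron is therefore \(\Corr(K,\epsilon)\), and \(\epsilon\) realises the correlatron.
\end{proof}

The equalities in (C1) can be solved once and for all. The following lemma shows that the parametrisation by regions used in \cite{AFV,FV} loses nothing.

\begin{lemma}\label{lem:delta}
The equalities in (C1) hold if and only if there are numbers \(\delta_R\), one for each region, such that \(\epsilon_\sigma=\sum_{R\text{ region of }\sigma}\delta_R\) for all \(\sigma\).
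\end{lemma}

\begin{proof}
Such a sum satisfies the equalities, as in the existence step above. Conversely, give the region of \(\varnothing\) the value \(\epsilon_\varnothing\), and give the two regions of \(\{e\}\) the values \(\epsilon_{\{e\}}\) and \(0\). Any other region \(R\) is the centre of the star \(G_\sigma\), where \(\sigma\) is the set of edges incident to \(R\). Choose \(\delta_R\) to make the formula hold for this \(\sigma\). The formula now holds for all stars. Every other tree has two non-adjacent edges, and the corresponding equality gives the formula by induction on \(|\sigma|\).
\end{proof}

\subsection{Acyclonesto-correlatrons as sections}
With the realisation of section~\ref{sec:acyclo}, no small parameter is needed.

\begin{theorem}\label{thm:section}
Let \(K=\hat K\cap L\) be an acyclonestohedron with the parameters \eqref{eq:c}, and let \(\epsilon_\sigma=\sum_R(n-|\bar R|)^2\). Then \(\epsilon\) realises the correlatrons of both \(\hat K\) and \(K\), and
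\[\Corr(K,\epsilon)=\Corr(\hat K,\epsilon)\cap(L\times\R).\]
A face of \(\Corr(\hat K,\epsilon)\) meets \(L\times\R\) if and only if its underlying nesting is acyclic. The intersection is then the face of \(\Corr(K,\epsilon)\) with the same label.
\end{theorem}

Here the underlying nesting is \(\sigma\) for the label of \((\sigma,\cN,C)\), and \(C\) for the label \((\varnothing,C)\).

\begin{proof}
By \eqref{eq:marginal} and lemma~\ref{lem:acyclo}(a), lemma~\ref{lem:small} applies to both polytopes with \(\mu=n^2\).

Let \(v\in K\), and let \(\rho\) maximise \(\epsilon_\rho-\sum_{e\in\rho}X_e(v)\) among all nestings of \(\cB\). As in \eqref{eq:near}, \(X_e(v)<n^2\) for \(e\in\rho\), so \(\rho\) is acyclic by lemma~\ref{lem:acyclo}(a). Likewise, the blocks with \(X_B(v)=0\) form an acyclic nesting. Over \(K\), therefore, the two systems have the same solutions and the same tight inequalities. Every acyclic label occurs at some point of \(\Corr(K,\epsilon)\), and subsets of acyclic nestings are acyclic. The claims about faces follow.
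\end{proof}

Restricting to the facet \(H=\epsilon_\varnothing=0\) gives the statements proposed in \cite{FGK}.

\begin{corollary}
The acyclonesto-cosmohedron exists. It is cut out of \(L\cap\{X_S=0\}\) by
\[\sum_{B\in\sigma}X_B\ge\sum_{R\text{ region of }\sigma}(n-|\bar R|)^2\qquad(\sigma\ne\varnothing\text{ acyclic}),\]
and it is the section by \(L\) of the cosmohedron of the nestohedron. Taking \(\Gamma=4n^2\), all connected posets whose Hasse diagrams have a given line graph have their cosmohedra as sections of one graph cosmohedron, and their correlatrons as sections of one correlatron.\footnote{For general \(\delta_R\), this facet has the inequalities \(\sum_{B\in\sigma}X_B\ge\sum_R\delta_R-\epsilon_\varnothing\). The last term is absent from the arXiv version of \cite{FGK}, and it is needed if \(\delta_R\) grows with \(|\bar R|\) as prescribed there. Without it, the inequalities for \(\{\mathtt a\}\) and \(\{\mathtt a,\mathtt b\}\) in their diamond example add up to a stronger inequality than the one for the nesting containing both.}
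\end{corollary}

\subsection{Examples of correlatrons}
\begin{example}[Graph associahedra]\label{ex:graph}
Let \(K\) be the graph associahedron of a connected graph, with \(X_B=x(B)-\text{const}\), and assume (C1) and (C2). Let \(\rho\) be an edge of \(K\) with ends \(\tau=\rho\cup\{B\}\) and \(\tau'=\rho\cup\{B'\}\), and let \(l_\rho\) be the value of \(X_B\) at the vertex \(\tau'\). Then (C3) for this edge is equivalent to the linear inequality
\begin{equation}\label{eq:edge}
\epsilon_\tau+\epsilon_{\tau'}-2\epsilon_\rho<l_\rho .
\end{equation}

To see this, note that \(\rho\) has one region \(R=(W;N_1,\dots,N_k)\) with \(\bar R=\{i,j\}\). The block \(B\) consists of \(i\) and the children that are joined to \(i\) in the graph, and similarly for \(B'\) and \(j\). Hence
\[X_B+X_{B'}=l_\rho+X_W+\sum_{N_m\subseteq B\cap B'}X_{N_m}.\]
At a common point of \(Q_\tau\) and \(Q_{\tau'}\), the left side is at most \(\epsilon_\tau+\epsilon_{\tau'}-2\epsilon_\rho\) and the right side is at least \(l_\rho\), so \eqref{eq:edge} fails. Conversely, on the line through the edge, \(X_B+X_{B'}=l_\rho\). The two cells contain its segments \(0\le X_B\le\epsilon_\tau-\epsilon_\rho\) and \(0\le X_{B'}\le\epsilon_{\tau'}-\epsilon_\rho\), which meet if \eqref{eq:edge} fails.
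\end{example}

\begin{example}[Stasheff associahedron]
For a polygon, \eqref{eq:edge} says that each quadrilateral \(i<j<k<l\) satisfies
\[\delta_{ijk}+\delta_{ikl}+\delta_{ijl}+\delta_{jkl}-2\delta_{ijkl}<X_{ik}+X_{jl}-X_{il}-X_{jk}.\]
The right side is a sum of ABHY constants, with \(X=0\) on the sides of the polygon. Together with (C1) and (C2), these inequalities give the exact range of validity of the tree-level embedding of \cite{FV}.
\end{example}

\begin{example}[Diamond and bowtie posets]
If \(K\) is an \(m\)-gon, every corner cell is a pentagon, and the correlatron has \(3m+1\) facets, \(8m\) edges and \(5m\) vertices. For \(m=5\), this agrees with the five-point entry in the table of \cite{FV}. The diamond and bowtie posets of \cite{FGK} give \(m=6\) and \(m=8\). By theorem~\ref{thm:section}, both of their correlatrons are sections of the correlatron of the four-cycle with \(\Gamma=64\).
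\end{example}

\begin{example}[Poset associahedra of \cite{DFRS}]
These are simple polytopes whose faces are families of connected lower sets of a poset, pairwise nested or disjoint. A union of two or more disjoint lower sets is disconnected. Taking \(S\) to be the poset with one extra element therefore makes them laminar polytopes. By theorem~\ref{thm:main}, they have correlatrons and cosmohedra.
\end{example}

\begin{example}[Permuto-correlatron]\label{ex:perm}
Any simple polytope becomes laminar if its facets are labelled by distinct singletons and \(S\) has one more element. All trees \(G_\sigma\) are then stars, so compatible tubes form chains, and each vertex of the correlatron lies on \(d+1\) facets. This simple polyhedron is the permuto-correlatron of \cite{FV}, now defined for every simple polytope.
\end{example}

\section{Correlators from canonical forms}\label{sec:form}
\subsection{Correlators and canonical functions}
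Let \(K\) be an acyclonestohedron of dimension \(d\). Choose positive numbers \(k_e\) for its facets and \(P_R\) for its regions, playing the roles of chord lengths and perimeters. Define the \emph{correlator} as a sum over the vertices of the correlatron:
\begin{equation}
\langle K\rangle=\sum_{(\cD,C)\text{ maximal}}\ \prod_{e\in C}\frac1{k_e}\prod_{R\in\cD}\frac1{P_R}.
\end{equation}
The \emph{wavefunction} \(\Psi_K\) is the sum of the terms with \(C=\varnothing\). For the Stasheff associahedron, \(\langle K\rangle\) is \eqref{eq:born}.

Give the region \((B;N_1,\dots,N_k)\) the rank \(\dim V_B-\sum_j\dim V_{N_j}\). By lemma~\ref{lem:acyclo}(c), ranks are positive, and the ranks of the regions of a nesting add up to \(d+1\). Call a region of rank one an \emph{atom}. A nesting is then a vertex of \(K\) exactly when all its regions are atoms. For polygons, the atoms are the triangles.

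Fix an inner product on \(V^*\). For an atom \(R\), let \(j_R\) be the absolute determinant of the isomorphism
\[\R\oplus V_{N_1}\oplus\dots\oplus V_{N_k}\to V_B,\qquad(t,w_1,\dots,w_k)\mapsto ta_B+\textstyle\sum_jw_j .\]
By induction along the tree, the Jacobian at a vertex \(\tau\) factorises:
\begin{equation}\label{eq:J}
J_\tau:=\bigl|\det(a_B)_{B\in\tau\cup\{S\}}\bigr|=\prod_{R\text{ region of }\tau}j_R .
\end{equation}
For nestohedra with the standard inner product, every \(j_R=1\).

The canonical function of a polyhedron at an interior point \(p\) is its dual volume \cite{ABL},
\[\Omega=\int\mathrm d\xi\,\exp\bigl(-\xi(p)+\min\xi\bigr),\]
where the integral is over the functionals bounded below on the polyhedron. We normalise \(\mathrm d\xi\) so that \((g_e)_{e\in\tau}\) and \(H\) have determinant \(J_\tau\). For \(\xi\) as in \eqref{eq:xi}, put \(\sigma(t)=\{e\mid x_e>t\}\). On the correlatron,
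\begin{equation}\label{eq:action}
\xi(p)-\min\xi=\sum_{e}(x_e-s)_+X_e+\int_0^sY_{\sigma(t)}\,\mathrm dt ,
\end{equation}
a level-set formula of the kind used by Lov\'asz for submodular functions \cite{Lovasz}. Indeed, the right side has linear part \(\xi\), is nonnegative, and vanishes on the face labelled by the type of \(\xi\).

Split the integral according to the vertex \(\tau\), the set \(C=\{x_e>s\}\), and the order of the remaining \(x_e\). Each piece is a simplicial cone of determinant \(J_\tau\), so
\begin{equation}\label{eq:Omega}
\Omega=\sum_\tau J_\tau\sum_{C\subseteq\tau}\ \prod_{e\in C}\frac1{X_e}\sum_{\tau=\sigma_0\supset\dots\supset\sigma_m=C}\ \prod_{i=0}^m\frac1{Y_{\sigma_i}},
\end{equation}
where each step of a chain removes one edge. The canonical function \(\Omega^{\mathrm{cos}}\) of the cosmohedron is the residue at \(Y_\varnothing=0\). It consists of the terms with \(C=\varnothing\), with the factor \(1/Y_\varnothing\) removed.

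By lemma~\ref{lem:delta}, \(Y_\sigma\) is the sum over the regions \(R=(B;N_1,\dots,N_k)\) of \(\sigma\) of the quantities
\[p_R=X_B-\delta_R\quad(B\ne S),\qquad p_R=H-\delta_R\quad(B=S).\]
The conditions of theorem~\ref{thm:main} are open in the \(\delta_R\) and in the constant terms of the \(X_e\). Hence \(\Omega\) and \(\Omega^{\mathrm{cos}}\) are rational functions of independent variables \(X_e\) and \(p_R\), determined by the geometry and independent of the subdivision used to compute them.

\subsection{The late-time formula}
For \(T>0\), specialise these variables to
\begin{equation}\label{eq:special}
X_e=k_e,\qquad p_R=\begin{cases}T^{-1}\log(j_RP_R)&R\text{ an atom},\\P_R&\text{otherwise}.\end{cases}
\end{equation}
Then add \(\lambda\) to the \(p_R\) with \(B=S\), so that every \(Y_\sigma\) increases by \(\lambda\). For the correlatron, this is a translation in \(H\). Call the resulting functions \(\Omega_T(\lambda)\) and \(\Omega^{\mathrm{cos}}_T(\lambda)\). Write \(P_S\) for the variable of the region of \(\varnothing\), which is the total energy.

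\begin{theorem}\label{thm:form}
For every acyclonestohedron \(K\),
\[
\langle K\rangle=\lim_{T\to\infty}\oint\frac{\mathrm d\lambda}{2\pi\mathrm i}\,\mathrm e^{\lambda T}\,\Omega_T(\lambda),\qquad
\Psi_K=\frac1{P_S}\lim_{T\to\infty}\oint\frac{\mathrm d\lambda}{2\pi\mathrm i}\,\mathrm e^{\lambda T}\,\Omega^{\mathrm{cos}}_T(\lambda),
\]
where the contours enclose all poles. Moreover, the canonical function of the permuto-correlatron of \(K\) equals \(\langle K\rangle\) identically under the substitution
\[
X_e=k_e,\qquad Y_\sigma=\begin{cases}J_\sigma\prod_RP_R&\sigma\text{ a vertex of }K,\\[2pt]\sum_{R\text{ not an atom}}P_R&\text{otherwise},\end{cases}
\]
where \(R\) runs over the regions of \(\sigma\).
\end{theorem}

\begin{proof}
Fix a vertex \(\tau\) and positive numbers \(u_N\) for its tubes. For \(A\subseteq\tau\), let \(u(A)\) be the sum of the \(u_N\) over the components \(N\) of \(A\). We claim that
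\begin{equation}\label{eq:shuffle}
\sum_{\varnothing=A_0\subset\dots\subset A_m=A}\ \prod_{i=1}^m\frac1{u(A_i)}=\sum_{\cN}\prod_{N\in\cN}\frac1{u_N},
\end{equation}
where \(m=|A|\), each step adds one edge, and \(\cN\) runs over the maximal compatible families of tubes inside \(A\). Both sides equal \(1\) for \(A=\varnothing\), and both satisfy the recursion of old-fashioned perturbation theory \cite{ABP},
\[u(A)\,W(A)=\sum_{e\in A}W(A\setminus e).\]
For the left side, remove the last step of the chain. The right side is a product over the components of \(A\), and a maximal family on a component \(N\) consists of \(N\) and a maximal family on \(N\setminus e\) for a unique \(e\). Summing the resulting recursions over the components proves the claim.

Now consider one term of \eqref{eq:Omega} after the specialisation. Its factor \(1/Y_\tau\) has a pole at
\[\lambda_\tau=-T^{-1}\sum_{R\text{ region of }\tau}\log(j_RP_R),\]
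which tends to \(0\). Every other \(\sigma_i\) has a region that is not an atom. So, for large \(T\), all other poles lie inside a fixed contour contained in a half-plane \(\operatorname{Re}\lambda\le-c<0\). The rational factor is uniformly bounded on this contour, so these poles contribute \(O(\mathrm e^{-cT})\).

At \(\lambda=\lambda_\tau\), equation \eqref{eq:J} gives \(J_\tau\,\mathrm e^{\lambda_\tau T}=\prod_R1/P_R\), with the product over the atoms of \(\tau\). At the same point,
\[Y_{\tau\setminus A}=u(A),\qquad u_N=P_{R(N)}-T^{-1}\sum_{R\text{ vertex of }N}\log(j_RP_R).\]
Apply \eqref{eq:shuffle} with \(A_i=\tau\setminus\sigma_i\). The residues at the \(\lambda_\tau\) add up to
\[
\sum_\tau\ \prod_{R\text{ region of }\tau}\frac1{P_R}\ \sum_{C\subseteq\tau}\ \prod_{e\in C}\frac1{k_e}\ \sum_{\cN\text{ maximal in }\tau\setminus C}\ \prod_{N\in\cN}\frac1{u_N}.
\]
Since \(u_N\to P_{R(N)}\), this tends to \(\langle K\rangle\).

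For the cosmohedron, only \(C=\varnothing\) occurs, and the factor \(1/u(\tau)\) is missing. As \(u(\tau)\to P_S\), the limit is \(P_S\Psi_K\).

Finally, the derivation of \eqref{eq:Omega} applies unchanged to the simple polyhedron of example~\ref{ex:perm}, for which all the \(Y_\sigma\) are independent. Under the stated substitution, \(J_\tau/Y_\tau\) is the product of the atomic factors, and \(Y_{\tau\setminus A}=u(A)\) with \(u_N=P_{R(N)}\). Equation \eqref{eq:shuffle} gives the result.
\end{proof}

By \eqref{eq:action}, \(\Omega_T(\lambda)\) is a Laplace transform in \(s\), and the contour integral inverts it at \(s=T\). The sum over all diagrams is thus the limit of a single tropical integral over the normal fan of \(K\):
\begin{equation}
\langle K\rangle=\lim_{T\to\infty}\int_{\R^d}\mathrm dx\,\exp\Bigl(-\sum_e(x_e-T)_+k_e-\int_0^T\mathrm dt\sum_{R\text{ region of }\sigma(t)}p_R\Bigr),
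\end{equation}
with \(p_R\) as in \eqref{eq:special}. Sending all \(k_e\to\infty\) in the result leaves \(\Psi_K\). In the cone of one diagram, the variables \(T-x_e\) of the uncut edges play the role of the edge times of \cite{AFGV}.

\begin{example}[Four points]
Here \(K\) is a segment with ends \(e=13\) and \(e=24\), and
\[\Omega=\sum_e\frac1{Y_{\{e\}}}\Bigl(\frac1{X_e}+\frac1{Y_\varnothing}\Bigr).\]
We have \(Y_\varnothing=\lambda+P_S\) and \(Y_{\{13\}}=\lambda+T^{-1}\log(P_{123}P_{134})\), and similarly for \(24\). The pole of \(1/Y_\varnothing\) is exponentially suppressed. The other two poles give, in the limit,
\[\frac1{P_{123}P_{134}}\Bigl(\frac1{k_{13}}+\frac1{P_S}\Bigr)+\frac1{P_{124}P_{234}}\Bigl(\frac1{k_{24}}+\frac1{P_S}\Bigr),\]
which is the four-point correlator of \cite{FV} in the normalisation of \eqref{eq:born}.
\end{example}

\section{Outlook}
All our results are at tree level. Lemmas~\ref{lem:local}--\ref{lem:small} rely mainly on the behaviour of \(G_\sigma\) under contraction, so one may hope to replace trees by the dual graphs of curve systems on a surface. This would address the one-loop correlatron of \cite{FV} and its expected extension to all loops.

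Theorem~\ref{thm:form} does not say that the correlator is itself the canonical function of the correlatron. A transform and a limit intervene, and the atomic factors enter through logarithms. It would be interesting to know whether the parameter \(T\) has a meaning in the bulk, and how the late-time formula is related to the universe fan of \cite{FL}.

\end{document}
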